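\documentclass[prb,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{The current or the shot noise of a double-barrier resonant-tunneling structure determines the shape of a Landau level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of recovering the broadening of an emitter Landau level from the bias dependence of the current and shot noise is considered for a double-barrier resonant-tunneling structure with a wide, empty collector. No expansion in the tunnel coupling is made. It is proved that the dc current profile alone, or the zero-frequency noise profile alone, determines the whole density of states, including its unoccupied part. The statement covers all shapes with a regular, exponentially small lower tail and, apart from one value of the coupling, single analytic bands with square-root edges. The Gaussian and semi-elliptic profiles are special cases. It fails for Lorentzian broadening, where any two widths can give exactly the same current profile. Two explicit inversion formulas are obtained as well. One gives the width and skewness of a filled level from the wings of the current and noise profiles. The other gives the occupied density of states, Lorentzian tails included, from the high-frequency noise associated with the barrier capacitances.
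\end{abstract}

\maketitle

\section{Introduction}

Double-barrier resonant-tunneling structures (DBRTS) have long been a testing ground for the theory of shot noise. Suppression of the noise below the Poisson value $2eI$ has been observed\cite{li} and calculated,\cite{chen,butt} and the noise has also been measured in a quantizing magnetic field.\cite{kuz} The subject is reviewed in Ref.~\onlinecite{bb}.

A field parallel to the current splits the motion into one-dimensional channels. Lund B{\o} and Galperin\cite{bg} calculated the current and the low-frequency noise in this geometry, with the barrier capacitances included. They found different profiles for semi-elliptic and Gaussian Landau levels in the emitter, and proposed such measurements as a probe of the broadening. Their spectrum requires escape rates that vary little over an energy $\hbar\omega$, and it omits the shift of the well level by the emitter.

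The direct problem, from the density of states to the noise, is now well understood. The noise of a noninteracting level is known at all frequencies.\cite{bb,zam} Lorentzian leads have been solved in closed form,\cite{zed,pta} and other structured leads have been studied at strong coupling.\cite{jus,mol} The inverse problem is simple when the emitter barrier is opaque. The current is then a linear convolution of the occupied density of states with a Lorentzian, which is the basis of resonant-tunneling spectroscopy.\cite{sch,mot} Spectral densities have also been reconstructed numerically from time-domain signals of open quantum systems.\cite{pel} For a narrow Landau level, however, the tunnel matrix element need not be small compared with the width. The well level then hybridizes with the band it is meant to probe, and the profiles depend on the shape nonlinearly and nonlocally. We know of no earlier result on whether they determine the shape in this regime.

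Here we prove that they do, for two infinite-dimensional families that contain both 2D-emitter examples of Ref.~\onlinecite{bg}. We also show by explicit examples that restrictions are needed, and we give two inversion formulas in closed form.

Section~\ref{sec2} sets out the model, and Sec.~\ref{sec3} states the results. The noise spectrum is derived in Appendix~\ref{appa}. Uniqueness is proved in Appendices~\ref{appb} and \ref{appc}, and the wings of the profiles are treated in Appendix~\ref{appd}.

\section{Model and basic expressions}
\label{sec2}

We use the tunneling Hamiltonian of Ref.~\onlinecite{bg} and put $\hbar=1$. The Landau index and the guiding center are conserved, and disorder enters through the emitter density of states $g_e(\varepsilon)$, without vertex corrections. Each channel is therefore a single level coupled to two continua,
\begin{equation}
{\cal H}=\lambda\, d^\dagger d+\sum_{j,\beta}E_{j\beta}c^\dagger_{j\beta}c_{j\beta}
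+\sum_{j,\beta}\left(V_j\, d^\dagger c_{j\beta}+{\rm h.c.}\right),\qquad j=e,c .
\end{equation}
We take one Landau level to carry the current, so that there are $N=L_xL_y/\pi l^2$ identical channels, where $l$ is the magnetic length and spin is included. Several filled levels of the same shape only multiply $N$.

Energies are measured from a fixed point in the emitter. The only effect of the bias is to move the well level $\lambda$, and a \emph{profile} is the dependence of a quantity on $\lambda$. The emitter has a Fermi distribution $f(\varepsilon)$ with chemical potential $\mu$. The band bottom and Fermi level of the collector lie far below the resonance. We therefore treat the collector as empty, with a constant escape rate $\gamma_c=2\Gamma>0$.

The unknown is the escape rate to the emitter,
\begin{equation}
\gamma_e(\varepsilon)=2y(\varepsilon),\qquad y(\varepsilon)=\pi|V_e|^2g_e(\varepsilon)\ge0 .
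\end{equation}
Throughout, $y$ is uniformly H\"older continuous and falls off at least as some power of $|\varepsilon|$, and $\int fy\,d\varepsilon<\infty$. Define
\begin{equation}\label{F}
F(z)=z+M(z),\qquad M(z)=\frac1\pi\int\frac{y(E)\,dE}{E-z},\qquad \im z>0 .
\end{equation}
The function $-M$ is the emitter self-energy. By the standard properties of Cauchy integrals,\cite{mus} $M$ is bounded and analytic in the upper half-plane, is continuous up to the real axis, and vanishes at infinity. On the axis we write $F(\varepsilon)=x(\varepsilon)+iy(\varepsilon)$. The difference $\varepsilon-x$ is the level shift. For a narrow Landau level it is as large as $y$, and we keep it.

The retarded Green's function of the well and the transmission probability are
\begin{equation}
G(\varepsilon)=\frac{1}{F(\varepsilon)-\lambda+i\Gamma},\qquad T(\varepsilon)=4\Gamma y(\varepsilon)|G(\varepsilon)|^2 .
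\end{equation}
The dc current and the zero-frequency noise are\cite{bb}
\begin{equation}\label{IS}
I=eNP_1,\qquad S(0)=2e^2N(P_1-P_2),\qquad P_n(\lambda)=\int\frac{d\varepsilon}{2\pi}\,(fT)^n .
\end{equation}
As in Ref.~\onlinecite{bg}, the Coulomb interaction enters only through the equivalent circuit. With barrier currents $I_{e,c}$, capacitances $C_{e,c}$ and charge $Q$ in the well, the external current is
\begin{equation}\label{ext}
I(t)=\eta I_e+(1-\eta)I_c=I_c+\eta\,\dot Q,\qquad \eta=\frac{C_c}{C_e+C_c}.
\end{equation}
Its noise spectrum is $S(\omega)=\int dt\,e^{i\omega t}\langle\{\Delta I(t),\Delta I(0)\}\rangle$.

\section{The results}
\label{sec3}

The scattering approach\cite{bb,zam} gives the spectrum of the current (\ref{ext}) for any shape, frequency and temperature (Appendix~\ref{appa}):
\begin{equation}\label{Sw}
S(\omega)=e^2N\sum_{\Omega=\pm\omega}\int\frac{d\varepsilon}{2\pi}\,fT
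\left\{\left|1-(2i\Gamma+\eta\Omega)\,G_\Omega\right|^2
+(1-f_\Omega)\,T_\Omega\left(1+\frac{\eta^2\Omega^2}{4\Gamma^2}\right)\right\}.
\end{equation}
The subscript $\Omega$ means that the argument is $\varepsilon+\Omega$. For constant rates and $f=1$ this becomes
\[
S(\omega)=2eI\left[1-2\,\frac{\gamma_e\gamma_c+\eta(1-\eta)\omega^2}{(\gamma_e+\gamma_c)^2+\omega^2}\right],
\]
which is the closed-form spectrum of Ref.~\onlinecite{bg}. Equation (\ref{Sw}) is an application of known methods. The new results concern the inversion of Eqs.~(\ref{IS}) and (\ref{Sw}).

We call a level \emph{regular} if it is of one of the following two types.

(A) \emph{A level with a tail.} For all sufficiently negative $\varepsilon$, the function $y$ is twice continuously differentiable and
\begin{equation}\label{tail}
0<y\le Ce^{-q|\varepsilon|},\qquad |y'|+|y''|\le C|\varepsilon|^m y ,
\end{equation}
with some positive constants $C,q,m$. Nothing further is required of the rest of the level. The temperature and $\mu$ are arbitrary.

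(B) \emph{A level with an edge.} The function $y$ is positive and real-analytic in a band $E_-<\varepsilon<E_+\le\infty$, and zero outside it. Near each finite edge it equals $|\varepsilon-E_\pm|^{1/2}$ times a positive analytic function. The temperature is zero and $E_-<\mu<\infty$. If the band is full, $\mu\ge E_+$, we also require $F(E_-)\ne F(E_+)$. By Eq.~(\ref{F}) this reads
\begin{equation}\label{exc}
\int_{E_-}^{E_+}\frac{y(\varepsilon)\,d\varepsilon}{(\varepsilon-E_-)(E_+-\varepsilon)}\ne\pi ,
\end{equation}
and it excludes exactly one value of $|V_e|$ for each shape.

Type (A) includes the Gaussian profile\cite{ger} and the exact density of states of the lowest Landau level in a white-noise potential.\cite{weg} Type (B) includes the semi-ellipse of the self-consistent Born approximation.\cite{ando} Both types allow a 3D emitter, for which $y\propto\varepsilon^{-1/2}$ at high energy. Our main result is the following.

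\begin{quote}
\textbf{Uniqueness.} \emph{Consider two regular levels $y_1$ and $y_2$, with the same $N$ and $\Gamma$. Suppose that their dc currents agree on some interval of $\lambda$, or that their zero-frequency noises agree on some interval of $\lambda$. Then $y_1(\varepsilon)=y_2(\varepsilon)$ for all $\varepsilon$.}
\end{quote}

The ratios of the tunnel matrix element, the level width and $\Gamma$ are unrestricted, apart from condition (\ref{exc}). Neither the type of the level nor $\mu$ has to be known. The conclusion holds also above the Fermi level, where lowest-order tunneling spectroscopy gives no signal, because empty states contribute to the level shift. Once $f$ and $\eta$ are given, either profile fixes the entire spectrum (\ref{Sw}).

The proof starts from a Fourier transform in the bias. Let $\theta=0$ for the current and $\theta=1$ for the noise, and put $Y=y+\Gamma$. For $\tau>0$ (Appendix~\ref{appa}),
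\begin{equation}\label{D}
D(\tau)\equiv\frac{e^{\Gamma\tau}}{2}\int d\lambda\,e^{i\lambda\tau}(P_1-\theta P_2)
=\int d\varepsilon\,(\alpha-\tau\beta)\,e^{i\tau F(\varepsilon)},
\end{equation}
where
\begin{equation}\label{ab}
\alpha=\frac{\Gamma fy}{Y}-2\theta\,\frac{\Gamma^2f^2y^2}{Y^3},\qquad
\beta=2\theta\,\frac{\Gamma^2f^2y^2}{Y^2}.
\end{equation}
At weak coupling $F\approx\varepsilon$, and $D$ is the ordinary Fourier transform of $fy$. In general the weight is spread along the curve $F(\varepsilon)$ in the complex plane. This curve is itself unknown, and at strong coupling it can cross itself. We isolate the part of it that approaches the real axis, at the tail or at the edge, and show that the data fix this part. Since $F$ is the boundary value of an analytic function, the rest follows. The two types are treated in Appendices~\ref{appb} and \ref{appc}.

The condition on the tail cannot simply be dropped. For a filled Lorentzian level, $y=v^2\nu/(\varepsilon^2+\nu^2)$, Eq.~(12) of Ref.~\onlinecite{zed} gives in our notation
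\begin{equation}\label{lor}
P_1=\frac{2v^2(\nu+\Gamma)}{\lambda^2+(\nu+\Gamma)^2(1+v^2/\nu\Gamma)},\qquad
\left.\frac{S(0)}{2eI}\right|_{\lambda=0}=1-\frac{2\Gamma\nu v^2\left[(\nu+\Gamma)^2+v^2+\nu\Gamma\right]}{(\nu+\Gamma)^2(v^2+\nu\Gamma)^2}.
\end{equation}
Take any two widths $\nu_1\ne\nu_2$ and choose
\begin{equation}
v_j^2=\frac{\nu_1\nu_2(\nu_1+\nu_2+2\Gamma)}{\nu_j+\Gamma},\qquad j=1,2 .
\end{equation}
Substitution shows that the two currents are equal at every bias. For instance, with $\Gamma=1$, the pairs $(\nu,v^2)=(1,9)$ and $(3,9/2)$ both give $P_1=36/(\lambda^2+40)$. The noise separates them: $S(0)/2eI$ at $\lambda=0$ equals $0.37$ for the first and $0.295$ for the second.

The number of channels must also be known. For a filled semi-ellipse, $y=(b/\nu)\sqrt{\nu^2-\varepsilon^2}$, the substitution $\varepsilon=\nu\cos\varphi$ gives
\[
F=(\nu-b)\cos\varphi+ib\sin\varphi,\qquad |d\varepsilon|=\nu\sin\varphi\,d\varphi .
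\]
For $\nu<2b$, the replacement $\nu\to2b-\nu$, $\varphi\to\pi-\varphi$ leaves $F$ unchanged, and hence also every $P_n/\nu$. Two semi-ellipses of different widths thus have identical profiles of the noise-to-current ratio. The self-dual point $\nu=b$ is the one excluded by Eq.~(\ref{exc}).

Although either profile suffices in principle, the two together give the lowest moments of the level directly. Let the level be filled, with $y\le Ce^{-q|\varepsilon|}$ on both sides, and put $m_j=\pi^{-1}\int\varepsilon^jy\,d\varepsilon$. At any coupling strength, as $|\lambda|\to\infty$ (Appendix~\ref{appd}),
\begin{equation}\label{wing}
\frac{6eI-S(0)}{8e^2N\Gamma}=\frac{K_1}{\lambda^2}+\frac{2K_2}{\lambda^3}
+\frac{3K_3-\Gamma^2K_1}{\lambda^4}+\frac{4(K_4-\Gamma^2K_2)}{\lambda^5}+O(\lambda^{-6}),
\end{equation}
where
\begin{equation}\label{K}
K_1=m_0,\qquad K_2=m_1,\qquad K_3=m_2-m_0^2,\qquad K_4=m_3-3m_0m_1 .
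\end{equation}
The four coefficients give, one after another, the coupling, center, variance and skewness of the level. In the current alone, the $\lambda^{-4}$ term mixes the variance with the unknown integral $\int y^2d\varepsilon$. The noise supplies exactly this integral.

The capacitances provide a second explicit formula, which needs no regularity of the tail or edge. Put the well level at $\lambda=u-\omega$ and let $\omega$ increase at fixed $u$. Then (Appendix~\ref{appa})
\begin{equation}\label{hf}
\lim_{\omega\to\infty}S(\omega)\Big|_{\lambda=u-\omega}
=\eta^2e^2N\int d\varepsilon\,f(\varepsilon)\gamma_e(\varepsilon)\,\frac{\Gamma/\pi}{(\varepsilon-u)^2+\Gamma^2}.
\end{equation}
The right-hand side is linear in $\gamma_e$ at any coupling. Physically, the detuning removes the hybridization, and an electron enters the well by giving the energy $\omega$ to the circuit; such energy-transfer processes are discussed in Ref.~\onlinecite{zam}. The Fourier transform of a Lorentzian has no zeros. For $\eta>0$, Eq.~(\ref{hf}) therefore determines $f\gamma_e$ for every shape allowed in Sec.~\ref{sec2}, including the Lorentzian-broadened 3D emitter of Ref.~\onlinecite{bg}.

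These results concern exact data within the model of Sec.~\ref{sec2}. The uniqueness proof uses analytic continuation and gives no bound on the effect of measurement errors. We have not settled the coupling excluded by Eq.~(\ref{exc}), nor whether the current and zero-frequency noise together determine every level with power-law tails.

\appendix

\section{Green's function expressions for the current and noise}
\label{appa}

Let $a(\varepsilon)$ and $b(\varepsilon)$ be the incoming fields of the emitter and collector in one channel, with $\langle a^\dagger(\varepsilon')a(\varepsilon)\rangle=2\pi f\delta(\varepsilon-\varepsilon')$ and $\langle b^\dagger b\rangle=0$. The stationary solution of the linear Heisenberg equations is
\begin{equation}
d=G\left(\sqrt{2y}\,a+\sqrt{2\Gamma}\,b\right),\qquad
b_{\rm out}=b-i\sqrt{2\Gamma}\,d=\mathsf{t}\,a+\mathsf{r}\,b ,
\end{equation}
with $\mathsf{t}=-2i\sqrt{\Gamma y}\,G$ and $\mathsf{r}=1-2i\Gamma G$. One checks that $|\mathsf{t}|^2=T=1-|\mathsf{r}|^2$.

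By Eq.~(\ref{ext}), the current in units of $e$ is $b_{\rm out}^\dagger b_{\rm out}-b^\dagger b+\eta\,\partial_t(d^\dagger d)$. The time derivative multiplies a transition $\varepsilon\to\varepsilon+\Omega$ by $i\Omega$. Only emitter states are occupied, so we need the matrix elements from $a(\varepsilon)$ to $b(\varepsilon+\Omega)$ and to $a(\varepsilon+\Omega)$. They are
\begin{equation}
J_{ba}=\mathsf{t}\left(\mathsf{r}_\Omega^*-\eta\Omega\,G_\Omega^*\right),\qquad
J_{aa}=\mathsf{t}\,\mathsf{t}_\Omega^*\left(1+\frac{i\eta\Omega}{2\Gamma}\right).
\end{equation}
Wick's theorem gives
\[
S(\omega)=e^2N\sum_{\Omega=\pm\omega}\int\frac{d\varepsilon}{2\pi}\,f\left[|J_{ba}|^2+(1-f_\Omega)|J_{aa}|^2\right],
\]
which is Eq.~(\ref{Sw}). At $\omega=0$ it reduces to Eq.~(\ref{IS}).

To obtain Eq.~(\ref{hf}), note that $|G|\le1/\Gamma$ and
\[
\Omega\,GG_\Omega=G-G_\Omega-(M_\Omega-M)\,GG_\Omega .
\]
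Hence $\Omega GG_\Omega$ is bounded uniformly in $\varepsilon$, $\Omega$ and $\lambda$. It follows that $|J_{ba}|^2\le Cy$ and $|J_{aa}|^2\le Cy\,y_\Omega$, so the limit may be taken under the integral. The $J_{aa}$ terms vanish because $y_\Omega\to0$. For $\lambda=u-\omega$ we have $G\to0$ and $\omega G\to1$. Moreover, $G_\omega\to0$ and $G_{-\omega}\to(\varepsilon-u+i\Gamma)^{-1}$. Only the term with $\Omega=-\omega$ survives, and there $|J_{ba}|^2\to4\Gamma y\eta^2/[(\varepsilon-u)^2+\Gamma^2]$. This proves Eq.~(\ref{hf}).

Finally, $T=4\Gamma y/[(x-\lambda)^2+Y^2]$, and for $\tau\ge0$
\begin{equation}
\int\frac{e^{i\lambda\tau}d\lambda}{(x-\lambda)^2+Y^2}=\frac\pi Y\,e^{i\tau x-\tau Y},\qquad
\int\frac{e^{i\lambda\tau}d\lambda}{[(x-\lambda)^2+Y^2]^2}=\frac{\pi(1+\tau Y)}{2Y^3}\,e^{i\tau x-\tau Y}.
\end{equation}
Inserting these into Eq.~(\ref{IS}) gives Eqs.~(\ref{D}) and (\ref{ab}). The order of integration may be exchanged because $fy$ is integrable.

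Since $Y\ge\Gamma$, the functions $P_1$ and $P_2$ are analytic in the strip $|\im\lambda|<\Gamma$. A profile given on an interval is therefore fixed for all real $\lambda$. Thus the hypothesis of the uniqueness statement implies
\begin{equation}\label{same}
D_1(\tau)=D_2(\tau)\qquad\text{for all }\tau>0 .
\end{equation}

\section{Inversion for a level with a tail}
\label{appb}

Below, $\kappa$ denotes positive constants that may change from line to line. When two tails are compared, $q$ is the smaller of their two exponents.

\emph{Continuation to negative $\tau$.} The last integral in Eq.~(\ref{D}) defines $D$ for all real $\tau$, because $y$ is bounded and $|\alpha|+|\beta|\le Cfy$. Since $x-\varepsilon$ is bounded, Eq.~(\ref{tail}) makes $D$ analytic in $0<\im\tau<q$ and continuous down to the real axis. For type (B), $fy$ has compact support and $D$ is entire. By the reflection principle, Eq.~(\ref{same}) then extends to all real $\tau$, for any two regular levels.

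\emph{Two quantities fixed by the data.} Introduce the functional
\[
L[h]=\int d\varepsilon\,\left[\alpha\,h(F)+i\beta\,h'(F)\right],
\]
so that $D(\tau)=L[e^{i\tau w}]$. For real $u$ and $\delta>0$, take the entire functions
\[
h_u(w)=\frac{e^{-(w-u)^2/\delta^2}}{\sqrt\pi\,\delta},\qquad H_u(w)=\int_u^wh_u(w')\,dw' ,
\]
and define $A(u)=\re L[h_u]$ and $B(u)=\im L[H_u]$. As $D$ grows at most exponentially on the real axis,
\[
L[h_u]=\int\frac{d\tau}{2\pi}\,e^{-\tau^2\delta^2/4-i\tau u}D(\tau).
\]
At fixed $\delta$ we have $\partial_uB=-\im L[h_u]$, and $B\to0$ as $u\to-\infty$ by dominated convergence. Therefore $D$ determines both $A$ and $B$, for all $u$ and $\delta$. We now evaluate them for $u\to-\infty$, with
\[
\delta=e^{-q|u|/4}.
\]

\emph{The curve in the tail.} Split $y$ with a smooth cutoff into a tail part and a remainder. The derivative of the tail part is Lipschitz continuous and decays exponentially. Its Hilbert transform is thus uniformly H\"older continuous with exponent $1/2$, and it vanishes at infinity. The remainder contributes to $M$ a function that is analytic in the far tail, with first and second derivatives tending to zero. Consequently $x'(\varepsilon)\to1$ as $\varepsilon\to-\infty$, and $x'$ is uniformly H\"older continuous in the far tail.

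Since $M$ is bounded, the equation $x(\varepsilon)=u$ has exactly one solution $\varepsilon_u$ for large negative $u$. It satisfies $\varepsilon_u-u\to0$. Write $y_u=y(\varepsilon_u)$ and $x'_u=x'(\varepsilon_u)$. Equation (\ref{tail}) gives
\begin{equation}\label{yu}
\exp\left(-C|u|^{m+1}\right)\le y_u\le C\delta^4 .
\end{equation}

\emph{Distant points.} Consider first $|x-u|>\delta^{1/2}$. There $y\le|x-u|/2$. This is obvious if $|x-u|\ge2\sup y$. Otherwise the point lies in the tail, within a bounded distance of $u$, and $y\le C\delta^4$. Since
\[
|h_u(x+iy)|=\frac{e^{[y^2-(x-u)^2]/\delta^2}}{\sqrt\pi\,\delta},\qquad
\im H_u(x+iy)=\re\int_0^yh_u(x+is)\,ds ,
\]
all such points together contribute
\begin{equation}\label{far}
O\left(\delta^{-2}e^{-1/(2\delta)}\right)
\end{equation}
to $A$ and $B$. By Eq.~(\ref{yu}), this is smaller than any power of $\delta\,y_u$. The body of the level, including any loops of the curve, has dropped out.

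\emph{Nearby points.} The set $|x-u|\le\delta^{1/2}$ is an interval of length $O(\delta^{1/2})$ around $\varepsilon_u$. On it, Eq.~(\ref{tail}) and the H\"older continuity of $x'$ give
\[
y=y_u\left[1+O(|u|^m\delta^{1/2})\right],\qquad x'=x'_u\left[1+O(\delta^{1/4})\right].
\]
Both $1-f$ and $y/\Gamma$ are exponentially small, so $\alpha=y$ and $\beta=2\theta y^2$ up to relative errors $O(e^{-\kappa|u|})$. For $0\le s\le y$,
\[
h_u(x+is)=h_u(x)\,e^{[s^2-2is(x-u)]/\delta^2}=h_u(x)\left[1+O(\delta^2)\right].
\]
Hence $\im H_u(F)=y\,h_u(x)[1+O(\delta^2)]$ and $|\beta h_u'(F)|\le C\delta^2\,y\,h_u(x)$. Integrating with $d\varepsilon=dx/x'$, we obtain
\begin{equation}\label{AB}
A(u)=\frac{y_u}{x'_u}\left[1+O(e^{-\kappa|u|})\right],\qquad
B(u)=(1+2\theta)\,\frac{y_u^2}{x'_u}\left[1+O(e^{-\kappa|u|})\right].
\end{equation}
The small quantity $y_u$ cancels from the ratio:
\begin{equation}\label{ratio}
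\frac{d\varepsilon_u}{du}=(1+2\theta)\,\frac{A^2(u)}{B(u)}+O(e^{-\kappa|u|}).
\end{equation}

\emph{Two levels with tails.} The functions $A$ and $B$ are the same for both levels. Integrate the difference of their equations (\ref{ratio}) from $-\infty$, using $\varepsilon_u-u\to0$. This gives $\varepsilon_u^{(1)}-\varepsilon_u^{(2)}=O(e^{-\kappa|u|})$. As $x'$ is bounded in the tail, $x_1(\varepsilon)-x_2(\varepsilon)$ is exponentially small. So is $y_1-y_2$, by Eq.~(\ref{tail}). Therefore
\begin{equation}\label{small}
M_1(\varepsilon)-M_2(\varepsilon)=O(e^{-\kappa|\varepsilon|}),\qquad\varepsilon\to-\infty .
\end{equation}
A bounded analytic function $\Psi\not\equiv0$ in the upper half-plane satisfies\cite{gar}
\[
\int\frac{\ln|\Psi(\varepsilon)|}{1+\varepsilon^2}\,d\varepsilon>-\infty .
\]
For $\Psi=M_1-M_2$, Eq.~(\ref{small}) makes this integral diverge. Hence $M_1\equiv M_2$, and $y_1\equiv y_2$.

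\emph{Levels of different types.} For a level of type (B), every point with $y>0$ is distant once $u$ is sufficiently negative. Then $A(u)$ is of the order (\ref{far}). This is incompatible with Eqs.~(\ref{yu}) and (\ref{AB}). Levels of types (A) and (B) therefore cannot have the same profile.

\section{Inversion for a level with an edge}
\label{appc}

Near the lower edge, $y=(\varepsilon-E_-)^{1/2}\phi(\varepsilon)$ with $\phi$ analytic and positive. The function $M(z)-i(z-E_-)^{1/2}\phi(z)$ is real on the real axis on both sides of $E_-$. By reflection it is analytic there. The same argument applies at a finite upper edge, and it also shows that $x$ is real-analytic inside the band. Near either edge $E$, with $s=|\varepsilon-E|^{1/2}$, we thus have the convergent series
\begin{equation}\label{pui}
F(\varepsilon)=F(E)+\sum_{p\ge1}c_ps^p,\qquad c_1=ic,\quad c>0 .
\end{equation}
Here $F(E)$ is real, and $c_p$ is real for even $p$ and imaginary for odd $p$.

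Let $\tau\to+\infty$ in Eq.~(\ref{D}). Away from the edges, $y$ is bounded below on the occupied part of the band, which therefore contributes an exponentially small amount. Hence
\begin{equation}\label{edges}
D(\tau)=\sum_Ee^{i\tau F(E)}D_E(\tau)+O(e^{-\kappa\tau}),
\end{equation}
where $D_E$ comes from a small neighborhood of $E$. The sum contains $E_-$ alone if $\mu<E_+$, and both edges if the band is full.

In these neighborhoods $f=1$. The weights are then analytic functions of $y$, with $\alpha=y+O(y^2)$ and $\beta=2\theta y^2+O(y^3)$. The substitution $s=\sigma/c\tau$ gives
\begin{equation}
D_E=\frac{2}{c^2\tau^3}\int\sigma\,d\sigma\left[\tau y-2\theta(\tau y)^2+\dots\right]
\exp\Big[-\sigma+i\sum_{p\ge2}c_p(\sigma/c)^p\tau^{1-p}\Big],
\end{equation}
where
\[
\tau y=\sigma+\sum_{p=3,5,\dots}\im c_p\,(\sigma/c)^p\tau^{1-p}.
\]
The dots stand for polynomials in $\tau y$ multiplied by positive powers of $1/\tau$. Laplace's method\cite{olv} yields an asymptotic series $D_E\sim\tau^{-3}\sum_{n\ge0}d_n\tau^{-n}$, with
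\begin{equation}\label{d0}
d_0=\frac{2}{c^2}\int_0^\infty(\sigma^2-2\theta\sigma^3)\,e^{-\sigma}d\sigma=\frac{4(1-6\theta)}{c^2}.
\end{equation}

For $p\ge2$, the coefficient $c_p$ first appears in $d_{p-1}$, and it does so linearly:
\begin{equation}\label{rec}
d_{p-1}=\frac{2i\Lambda_p}{c^{p+2}}\,c_p+(\text{a function of }c_1,\dots,c_{p-1}).
\end{equation}
An even coefficient enters only the exponent, while an odd one also changes $\tau y$. This gives
\begin{align*}
\Lambda_p&=\int_0^\infty\sigma^{p+1}(\sigma-2\theta\sigma^2)\,e^{-\sigma}d\sigma
=(p+2)!\,[1-2\theta(p+3)], && p\ \text{even},\\
\Lambda_p&=-\int_0^\infty\sigma^{p+1}\frac{d}{d\sigma}\left[(\sigma-2\theta\sigma^2)e^{-\sigma}\right]d\sigma
=(p+1)\,(p+1)!\,[1-2\theta(p+2)], && p\ \text{odd}.
\end{align*}
Neither $d_0$ nor any $\Lambda_p$ vanishes for $\theta=0$ or $\theta=1$. Equations (\ref{d0}) and (\ref{rec}) therefore determine all the $c_p$ recursively from the $d_n$.

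Now compare two levels obeying Eq.~(\ref{same}). A finite sum of exponentials with distinct real frequencies tends to zero only if all its coefficients vanish. Apply this, order by order in $1/\tau$, to the difference of the two expansions (\ref{edges}). The frequencies $F(E)$ of each level are distinct by Eq.~(\ref{exc}), and $d_0\ne0$. So the contributing edges of the two levels can be paired, with the same $F(E)$ and the same series (\ref{pui}) in each pair. There are two possibilities.

Suppose that the two lower edges are paired. Then $F_1(E_-^{(1)}+z)-F_2(E_-^{(2)}+z)$ vanishes on a real interval, and hence in the whole upper half-plane. Its limit at infinity is $E_-^{(1)}-E_-^{(2)}$, so the edges coincide. Thus $F_1\equiv F_2$ and $y_1\equiv y_2$.

Suppose instead that the lower edge of level 1 is paired with the upper edge of level 2. Then level 2 has two contributing edges, so level 1 has two as well, and both bands are full. With $W=E_-^{(1)}+E_+^{(2)}$, we have
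\begin{equation}\label{mir}
F_1(\varepsilon)=F_2(W-\varepsilon)
\end{equation}
just above $E_-^{(1)}$. Each $y$ is analytic and positive in its band and vanishes at the ends. The two bands therefore have equal widths, and Eq.~(\ref{mir}) holds throughout the band of level 1. In particular, $y_2$ is the mirror image of $y_1$. Equation (\ref{F}) then gives $x_2(W-\varepsilon)=W-x_1(\varepsilon)$. Together with Eq.~(\ref{mir}), this forces $x_1=W/2$ on the whole band. Hence $F_1(E_-^{(1)})=F_1(E_+^{(1)})$, which contradicts Eq.~(\ref{exc}). The second possibility is excluded, and the proof of uniqueness is complete.

\section{Expansion at large detuning}
\label{appd}

We expand the logarithm of the reflection probability, as is done in the theory of broadband matching.\cite{fano} With $f=1$, the left-hand side of Eq.~(\ref{wing}) equals $(P_1+P_2/2)/2\Gamma$.

The region $|\varepsilon|>|\lambda|/4$ makes an exponentially small contribution to $P_1$ and $P_2$, because $T\le4y/\Gamma$. In the remaining region $T\le Cy/\lambda^2$, so that
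\[
T+T^2/2=-\ln(1-T)+O(y^3\lambda^{-6}).
\]
Put $w=\lambda+i\Gamma$. For large $|\lambda|$ we have $|F/w|\le1/2$ in this region, and
\begin{equation}\label{log}
-\ln(1-T)=\ln\left|\frac{1-F/w^*}{1-F/w}\right|^2=-4\sum_{n\ge1}\frac{\im F^n\,\im w^{-n}}{n}.
\end{equation}
Since $|\im F^n|\le ny|F|^{n-1}$ and $|\im w^{-n}|\le n\Gamma|\lambda|^{-n-1}$, the terms with $n\ge5$ sum to $O(y|F|^4\lambda^{-6})$. In the first four terms, the integration can be extended to the whole axis with an exponentially small error.

The Cauchy integral of $\varepsilon^4y$ vanishes at infinity. Therefore
\[
F=z-\sum_{j=0}^3m_jz^{-j-1}+o(z^{-4})
\]
in the closed upper half-plane. For $n\le4$ it follows that $F^n$ is a real polynomial plus $-nK_n/z+o(1/z)$, with the $K_n$ of Eq.~(\ref{K}). Closing the contour with a large semicircle gives $\int\im F^n\,d\varepsilon=\pi nK_n$. Equation (\ref{log}) now yields
\[
P_1+\tfrac12P_2=-2\sum_{n=1}^4K_n\im\,(\lambda+i\Gamma)^{-n}+O(\lambda^{-6}).
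\]
Expansion in powers of $1/\lambda$ gives Eq.~(\ref{wing}).

\end{document}
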